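\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\usepackage{amsmath,amssymb}
\nolinenumbers

\title{No Square-Root Phenomenon for Path and Cycle Problems in Disk Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Hamiltonian Cycle} can be solved in time $2^{O(\sqrt n)}$ on planar graphs and on unit disk graphs. We show that on disk graphs, which generalize both classes, it is as hard as on arbitrary sparse digraphs: every digraph with $m$ arcs can be turned in polynomial time into an equivalent instance with $O(m)$ disks of only two different radii. We also give a linear reduction from \textsc{3-SAT} to \textsc{Cycle Packing} on disk graphs. Hence none of \textsc{Hamiltonian Path}, \textsc{Hamiltonian Cycle}, \textsc{Long Path}, \textsc{Long Cycle} and \textsc{Cycle Packing} has a $2^{O(n^{1-\varepsilon})}$-time algorithm on disk graphs, unless \textsc{3-SAT} has a $2^{O(m^{1-\varepsilon})}$-time algorithm.

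We then determine how the complexity depends on the sizes of the objects. For objects of $\mathbb R^d$ that contain a unit ball and fit in a ball of radius $\beta$, we give a robust algorithm for \textsc{Long Path} and \textsc{Long Cycle} running in time $2^{O(\beta n^{1-1/d})}$, where the hidden constant depends only on $d$. This extends the Hamiltonicity algorithm of Marin, Raymond and Watrigant [SoCG~2026] from constant $\beta$ to all $\beta$. Under the same assumption on \textsc{3-SAT}, the exponent is optimal up to a factor $n^{o(1)}$ throughout the range $1\leqslant\beta\leqslant n^{1/d}$.
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a family of objects in $\mathbb R^d$ has the objects as vertices, two of them being adjacent when they share a point. When the objects are disks in the plane, we obtain the \emph{disk graphs}. This class contains the unit disk graphs and, by Koebe's theorem, the planar graphs. An object is \emph{$\beta$-fat} if it contains a ball of radius $1$ and is contained in a ball of radius $\beta$; balls with radii in $[1,\beta]$ are an example. For constant $\beta$ one speaks of \emph{similarly sized} fat objects. In this paper $d$ is a constant, but $\beta$ is not.

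Path and cycle problems are well understood for similarly sized objects. Kisfaludi-Bak and van der Zanden~\cite{KZ} solved \textsc{Hamiltonian Cycle} in time $2^{O(\sqrt n)}$ for disks of bounded radius ratio. The framework of de~Berg \emph{et~al.}~\cite{BBKMZ} gives time $2^{O(n^{1-1/d})}$ for similarly sized fat objects in $\mathbb R^d$. Marin, Raymond and Watrigant~\cite{MRW} reached the same bound with a \emph{robust} algorithm, that is, one that does not need the geometric representation. On unit disk graphs, \textsc{Long Path}, \textsc{Long Cycle} and \textsc{Cycle Packing} can even be solved in time $2^{O(\sqrt k)}n^{O(1)}$~\cite{AO,FLPSZ21}.

It is natural to ask whether the assumption on sizes is needed, and there are reasons to expect that it is not. The separator theorem behind~\cite{BBKMZ} holds for disks of arbitrary radii. It yields $2^{O(\sqrt n)}$-time algorithms on all disk graphs for \textsc{Independent Set}, \textsc{Feedback Vertex Set} and \textsc{Connected Vertex Cover}~\cite{BBKMZ,BK}, and several cycle hitting problems have subexponential parameterized algorithms there~\cite{LPSXZ}. In the other direction, de~Berg and Kisfaludi-Bak~\cite{BK} showed that \textsc{Dominating Set} becomes hard for balls of arbitrary radii in $\mathbb R^3$, and for fat planar objects of unbounded complexity. For path and cycle problems on disk graphs, to our knowledge, no algorithm was known beyond those for general graphs, and no lower bound beyond those inherited from planar and unit disk graphs.

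Our main result closes this gap.

\begin{theorem}\label{thm:disk}
There is a polynomial-time algorithm that, given a digraph $D$ with $m$ arcs, outputs $O(m)$ disks whose intersection graph has a Hamiltonian cycle (resp.\ path) if and only if $D$ has a Hamiltonian cycle. Each disk has radius $1$ or $\rho$, for some $\rho=O(m)$.
\end{theorem}

The large disks of the construction form a single clique, and the unit disks induce components of bounded size. The large disks almost coincide, and their neighborhoods among certain unit disks are nested. This forces the two neighbors of each large disk on a Hamiltonian cycle, one disk after the other. Each large disk then acts as a mandatory edge between two unit disks of our choice, and such edges cross at no cost. The same idea applies to packing.

\begin{theorem}\label{thm:packing}
There is a polynomial-time algorithm that, given a 3-CNF formula with $m$ clauses, outputs $3k=O(m)$ disks of two different radii whose intersection graph has $k$ vertex-disjoint cycles if and only if the formula is satisfiable.
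\end{theorem}

Reductions of this kind have traditionally been combined with the Exponential Time Hypothesis. That hypothesis was recently refuted, by algorithms that save a polylogarithmic factor in the exponent; see~\cite{ALSX} and the references therein. We use the following weaker assumption, which those algorithms do not contradict.
\begin{quote}
\textbf{(H)} There is no $\varepsilon>0$ such that \textsc{3-SAT} on $m$ clauses can be solved in time $2^{O(m^{1-\varepsilon})}$.
\end{quote}
A formula with $m$ clauses reduces to Hamiltonicity of a digraph with $O(m)$ arcs (see \cite[Chapter~14]{book}), so we get the following.

\begin{corollary}
Assume \textup{(H)} and let $\varepsilon>0$. None of \textsc{Hamiltonian Path}, \textsc{Hamiltonian Cycle}, \textsc{Long Path}, \textsc{Long Cycle} and \textsc{Cycle Packing} can be solved in time $2^{O(n^{1-\varepsilon})}$ on disk graphs, even if the disks are given. In particular, the last three have no $2^{O(k^{1-\varepsilon})}n^{O(1)}$-time algorithm.
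\end{corollary}

Since a bound on the sizes cannot be dropped, in a second part we ask how the running time depends on it. The algorithms of~\cite{BBKMZ,MRW} partition the graph into highly connected parts and, following Ito and Kadoshita~\cite{IK}, bound the number of edges that a solution uses between each \emph{pair} of parts. A part may have $\Omega(\beta^d)$ neighbors, and this puts a power of $\beta^d$ in the exponent. We prove that any cycle can be rerouted so that it uses only $O(s)$ edges among any $s$ cliques of a partition. This leads to a linear dependence on $\beta$.

\begin{theorem}\label{thm:algo}
For every constant $d\geqslant2$ there is a robust deterministic algorithm that, given $\beta\geqslant1$ and an intersection graph of $n$ $\beta$-fat objects in $\mathbb R^d$, computes the lengths of a longest path and of a longest cycle in time $2^{O(\beta n^{1-1/d})}$. The hidden constant depends only on $d$.
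\end{theorem}

Finally, we spread the construction of Theorem~\ref{thm:disk} over a grid. The \emph{ply} of a family of objects is the largest number of them with a common point.

\begin{theorem}\label{thm:lower}
Assume \textup{(H)}, and let $d\geqslant2$, $\gamma\in[0,1]$ and $\varepsilon>0$ be constants. \textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} cannot be solved in time $2^{O(n^{1-1/d+\gamma/d-\varepsilon})}$ on intersection graphs of either of the following:
\begin{enumerate}
\item balls in $\mathbb R^d$ with ply $O(n^\gamma)$ and radius ratio $O(n^{2\gamma})$;
\item connected $\beta$-fat objects in $\mathbb R^d$ with $\beta=O(n^{\gamma/d})$.
\end{enumerate}
\end{theorem}

The second item matches Theorem~\ref{thm:algo}. The first is tight in terms of the ply: ball graphs of ply $p$ have treewidth $O(p^{1/d}n^{1-1/d})$~\cite{MTTV}, and both problems are single-exponential in the treewidth~\cite{BCKN}. For disks, the two theorems show that time $2^{n^{1/2+o(1)}}$ is achievable when the radius ratio is $n^{o(1)}$, and under (H) is not achievable for ratio $n^\delta$ with any fixed $\delta>0$.

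\section{Preliminaries}

\subsection{Graph Theory}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. We assume that every vertex of an input digraph has an incoming and an outgoing arc, since otherwise it is not Hamiltonian. We write $N[v]$ and $N[S]$ for closed neighborhoods. The graph $G^3$ is obtained from $G$ by joining all pairs of vertices at distance at most $3$. Logarithms are in base $2$, and a \emph{unit} disk or ball has radius $1$. The problems \textsc{Long Path}, \textsc{Long Cycle} and \textsc{Cycle Packing} ask respectively for a path on at least $k$ vertices, a cycle on at least $k$ vertices, and $k$ vertex-disjoint cycles.

We use several classical results, all found in~\cite{Sch}: the theorems of Hall, K\H{o}nig and Vizing, the matroid union and intersection theorems, and the theorem of Tutte and Nash-Williams that a $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.

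\begin{lemma}\label{lem:halving}
Consider a matroid with $2k$ disjoint bases, and a set $\mathcal N$ of disjoint pairs of its elements. There are $k$ disjoint bases whose union contains no pair of $\mathcal N$.
\end{lemma}

\begin{proof}
Restrict the matroid to the union $E$ of the $2k$ bases. Let $r_1$ be the rank function of its $k$-fold union. Let $r_2$ be that of the partition matroid whose independent sets contain no pair of $\mathcal N$. Then $r_1(S)+r_2(E\setminus S)\geqslant |S|/2+|E\setminus S|/2$ for all $S\subseteq E$. By matroid intersection there is a common independent set of size $|E|/2$, and it must be a union of $k$ disjoint bases.
\end{proof}

\subsection{Partitions and Weighted Treewidth}

Let $\mathcal P$ be a partition of $V(G)$, and write $[v]$ for the part containing $v$. An edge $uv$ is \emph{crossing} if $[u]\neq[v]$. The \emph{$\mathcal P$-contraction} $G_{\mathcal P}$ has vertex set $\mathcal P$, two parts being adjacent if an edge of $G$ joins them. If all parts are cliques, $\mathcal P$ is a \emph{clique partition}.

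The \emph{weighted treewidth} of a vertex-weighted graph is the minimum, over its tree decompositions, of the largest total weight of a bag. For polynomially bounded positive integer weights and weighted treewidth $w$, a decomposition of weighted width $O(w)$ can be found in time $2^{O(w)}n^{O(1)}$. Indeed, as in~\cite{BBKMZ}, one replaces each vertex by a clique whose size is its weight and approximates the treewidth~\cite{Kor}. The next lemma follows from a standard separator argument, given in Appendix~\ref{app}.

\begin{lemma}\label{lem:grid}
Let $d\geqslant2$ and $r\geqslant1$ be integer constants. Give positive weights $x_z$ to finitely many points $z\in\mathbb Z^d$, and join two of them if their $\ell_\infty$-distance is at most $r$. This graph has weighted treewidth $O\big((\sum_z x_z^{d/(d-1)})^{1-1/d}\big)$.
\end{lemma}

\subsection{Hamiltonicity and Connectivity}

The following two results are used only in Section~\ref{sec:algo}.

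\begin{theorem}[Bodlaender \emph{et~al.}~\cite{BCKN}]\label{thm:rank}
Let $\mathcal A$ be a family of weighted perfect matchings on a set $Z$. In time $2^{O(|Z|)}|\mathcal A|^{O(1)}$ one can find a subfamily of size $2^{O(|Z|)}$ that preserves, for every perfect matching $M$ on $Z$, the maximum weight of a member forming a single cycle with $M$.
\end{theorem}

\begin{lemma}[{Special case of \cite[Lemma~4]{FGJ}}]\label{lem:linked}
Let $G$ be a $(3\ell\cdot\max\{\alpha+3,10\})$-connected graph with independence number at most $\alpha$, where $\ell\geqslant 1$. Any $\ell$ disjoint pairs of vertices can be joined by vertex-disjoint paths that together cover $V(G)$.
\end{lemma}

\section{Linear Reductions to Disk Graphs}

In this section we introduce wired graphs, our main tool, and prove Theorems~\ref{thm:disk} and~\ref{thm:packing}.

\subsection{Wired Graphs}

Consider a graph with some distinguished vertices, called \emph{ports}. It is \emph{flat} if it can be represented by unit disks, no two of them tangent, so that the centers of the ports are collinear. An \emph{$L$-gadget} consists of a cycle of length $L$ and, attached to each vertex of the cycle, a path of positive even length called a \emph{leg}. Its ports are the $L$ vertices of degree one.

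\begin{lemma}\label{lem:gadget}
For every $L\geqslant3$ there is an $L$-gadget $S_L$ whose vertices can be placed in the plane so that:
\begin{enumerate}
\item two vertices are adjacent if and only if they are at distance at most $1$;
\item the $i$-th leg ends with the points $(10i,1)$ and $(10i,0)$, and all vertices other than these $2L$ have ordinate greater than $1$.
\end{enumerate}
In particular, $S_L$ is flat.
\end{lemma}

\begin{proof}
Draw the cycle as a regular $L$-gon of side $1$, high above the $x$-axis, and let $r$ be its circumradius. Let $B$ be the concentric closed disk of radius $r+1$, and let $q_i$ be the point of its boundary closest to the $i$-th corner, counterclockwise. Choose curves from $q_i$ to $(10i,4)$ that are pairwise at distance more than $1$ and whose interiors lie outside $B$ and strictly above the line $y=4$. Such curves are obtained by first moving radially away from $B$ and then going around it.

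Take finitely many points along each curve, including its ends, with consecutive points at distance at most $1$. In the graph that they define, keep only a shortest path between the two ends. This path is induced, and its only edge to the cycle joins $q_i$ to the $i$-th corner. Extend it down the line $x=10i$ with the ordinates $3,2,1,0$ or $3,\frac73,\frac53,1,0$, whichever makes the leg even. Scaling by a factor slightly less than $2$ shows that $S_L$ is flat.
\end{proof}

\begin{definition}[Wired graph]
A \emph{wired graph} is a pair $(U,W)$, where $U$ is a disjoint union of copies of $S_4$, $S_{12}$ and $K_2$, and $W$ is a partition of the ports (the vertices of degree one) into pairs, called \emph{wires}. A \emph{tour} is a Hamiltonian cycle of the multigraph $U+W$.
\end{definition}

A tour uses both edges at every vertex of degree two. It thus contains every wire and every leg, together with one of the two perfect matchings of the cycle of each gadget.

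The next two lemmas show that wires can be simulated by disks. Nested neighborhoods also appear in the proof by Bergougnoux and Jaffke~\cite{BJ} that Hamiltonicity is NP-hard for bounded mim-width, and a clique of large objects is used in the lower bounds of~\cite{BK}.

\begin{lemma}\label{lem:force}
Let $(U,W)$ be a wired graph with wires $a_1b_1,\dots,a_Mb_M$. Let $G$ be a graph on $V(U)\cup\{w_1,\dots,w_M\}$ with $G[V(U)]=U$. Suppose that, for every $j$, both $a_j$ and $b_j$ are adjacent to $w_j$ and to no $w_i$ with $i>j$. Then the following are equivalent: $(U,W)$ has a tour; $G$ has a Hamiltonian cycle; $G-w_1$ has a Hamiltonian path.
\end{lemma}

\begin{proof}
Subdividing each wire $a_jb_j$ of a tour with $w_j$ gives a Hamiltonian cycle of $G$. Conversely, let $C$ be a Hamiltonian cycle of $G$. We show by induction on $j$ that $C$ contains the path $a_jw_jb_j$. If this holds for all $i<j$, then $C$ has no edge between $a_j$ and $w_1,\dots,w_{j-1}$. The only other neighbors of $a_j$ are $w_j$ and its unique neighbor in $U$, so $C$ contains $a_jw_j$. The same applies to $b_j$. Suppressing the vertices $w_j$ now gives a tour.

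Finally, $a_1$ and $b_1$ have degree one in $G-w_1$, so they are the ends of every Hamiltonian path of that graph. This gives the last equivalence.
\end{proof}

Note that Lemma~\ref{lem:force} allows arbitrary edges among the $w_i$, and between the $w_i$ and the vertices of $U$ that are not ports.

\begin{lemma}\label{lem:levels}
Let $U$ be a disjoint union of $N$ graphs from a fixed finite list of flat graphs, and let each port $a$ have a \emph{level} $\ell(a)\in\{0,\dots,M\}$. In time polynomial in $N+M$, one can compute unit disks representing $U$, and disks $w_1,\dots,w_M$ of a common radius $O(N)$, such that a port $a$ meets $w_i$ if and only if $i\leqslant\ell(a)$.
\end{lemma}

\begin{proof}
As there are no tangencies, there is a constant $0<\eta\leqslant1/10$ such that moving centers by at most $\eta$ changes no graph of the list. Let $\delta=\eta/(2M+2)$ and $R=cN$ for a large constant $c$. Place the $N$ graphs along the arc $\{x^2+y^2=R^2,\ |x|\leqslant R/4,\ y>0\}$, at mutual distance at least $10$, each with its line of ports tangent to the arc at one of the ports.

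The center $(x,y)$ of a port $a$ satisfies $|y-\sqrt{R^2-x^2}|=O(1/R)$. Move it vertically to
\[
y=\sqrt{R^2-x^2}-\big(\ell(a)+\tfrac12\big)\delta .
\]
For large $c$ the displacement is less than $\eta$, so the unit disks still represent $U$. Let $w_i$ have center $(0,-i\delta)$ and radius $R-1$. It meets $a$ if and only if $y+i\delta\leqslant\sqrt{R^2-x^2}$, that is, $i\leqslant\ell(a)$. All the required inequalities hold with inverse polynomial slack, so the coordinates can be rounded to rationals with $O(\log(N+M))$ bits.
\end{proof}

\subsection{The Reduction}

It remains to reduce Hamiltonicity to the existence of a tour, with linear size. We go through an intermediate problem. As in the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}, wrong choices are excluded because they close a cycle too early.

\begin{definition}[Network]
A \emph{switch} $\sigma$ consists of three \emph{terminals} $\sigma^*,\sigma^0,\sigma^1$. In \emph{state} $b\in\{0,1\}$ it has the single edge $\sigma^*\sigma^b$. A \emph{network} is a set of switches, each labelled with a Boolean variable, together with a matching on the terminals, whose edges are called \emph{links}. A truth assignment sets the state of each switch to the value of its label. It is \emph{acyclic} if the multigraph formed by the links and the edges of the switches has no cycle.
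\end{definition}

\begin{lemma}\label{lem:network}
Given a digraph $D$ with $m$ arcs, one can construct in polynomial time a network with $\Theta(m)$ switches that has an acyclic assignment if and only if $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Introduce a variable $x_e$ for each arc $e$. Let $\varphi$ be a CNF formula stating that the true arcs form a cycle cover, that is, exactly one of them enters and exactly one leaves each vertex. We express that exactly one of $x_1,\dots,x_k$ is true by the clause $x_1\vee\dots\vee x_k$ and the implications $x_i\to y_i$, $y_i\to y_{i+1}$ and $y_i\to\neg x_{i+1}$, with fresh variables $y_i$. Thus $\varphi$ has length $O(m)$. The network has two disjoint portions.

The first portion enforces $\varphi$. For each clause, create switches $\sigma_1,\dots,\sigma_k$ labelled with the variables of its $k$ literals. Let $b_i$ be the value that makes the $i$-th literal false, and link $\sigma_i^{b_i}$ to $\sigma_{i+1}^*$, with indices modulo $k$. These switches produce a cycle exactly when the clause is false.

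The second portion follows the true arcs. For a vertex $v$ with outgoing arcs $e_1,\dots,e_k$, create switches $\sigma_1,\dots,\sigma_k$ labelled $x_{e_1},\dots,x_{e_k}$, and link $\sigma_i^0$ to $\sigma_{i+1}^*$ for $i<k$. Write $v^+=\sigma_1^*$ and $e_i^+=\sigma_i^1$. Do the same with the incoming arcs of $v$, obtaining terminals $v^-$ and $e^-$. Fix a vertex $r$. Link $e^+$ to $e^-$ for every arc $e$, and $v^+$ to $v^-$ for every vertex $v\neq r$.

Consider an assignment satisfying $\varphi$. For each false arc $e$, the link $e^+e^-$ is a connected component. If $e_i$ is the true arc leaving $v$, then $\sigma_1,\dots,\sigma_i$ give a path from $v^+$ to $e_i^+$, and the path $\sigma_i^0,\sigma_{i+1}^*,\sigma_{i+1}^0,\dots,\sigma_k^0$ is a component. The same holds for incoming arcs. So the cycles of the second portion correspond to the cycles of the cover that avoid $r$. There is none exactly when the cover is a Hamiltonian cycle.
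\end{proof}

\begin{lemma}\label{lem:wired}
Given a network with $N\geqslant 1$ switches, one can construct in polynomial time a wired graph with $\Theta(N)$ components, all copies of $S_4$ or $S_{12}$, that has a tour if and only if the network has an acyclic assignment.
\end{lemma}

\begin{proof}
We first get rid of the labels. For each switch $\sigma$, add two switches $\sigma_L$ and $\sigma_R$, and call the triple a \emph{relay}. From now on each relay receives a state, shared by its three switches. For each variable, order the original switches labelled with it. Whenever $\tau$ immediately follows $\sigma$, add the links
\[
\sigma_R^*\tau_L^*,\qquad \sigma_R^0\tau_L^1,\qquad \sigma_R^1\tau_L^0 .
\]
These six terminals span a cycle if and only if the two relays have different states. Hence the relays have states producing no cycle if and only if the network has an acyclic assignment.

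Next, represent each relay by a copy of $S_{12}$ whose ports are named, in cyclic order,
\[
f_1,\ \sigma^0,\ \sigma^*,\ \sigma^1,\quad f_2,\ \sigma_L^0,\ \sigma_L^*,\ \sigma_L^1,\quad f_3,\ \sigma_R^0,\ \sigma_R^*,\ \sigma_R^1 .
\]
Turn the links into wires, and call the remaining ports \emph{free}. In particular, the ports $f_i$ are free. The two perfect matchings of the $12$-cycle correspond to the two states. For each switch $\tau$ of the relay, the matching for state $b$ joins the leg of $\tau^*$ to that of $\tau^b$, and the leg of $\tau^{1-b}$ to that of some $f_i$. Given states, let $F$ be the union of the legs, the wires and these matchings. Free ports have degree one in $F$ and all other vertices have degree two. No cycle of $F$ meets the leg of a port $f_i$, so $F$ has a cycle if and only if the states produce one.

The number of free ports is even and positive, so we can group them into pairs $g_ih_i$, $1\leqslant i\leqslant t$. For each $i$, add a copy of $S_4$ with ports $a_i,b_i,c_i,d_i$ in cyclic order, and add the wires $g_ia_i$, $h_ib_i$ and $d_ic_{i+1}$, with indices modulo $t$. This completes the wired graph.

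A tour determines states for the relays. The resulting graph $F$ is a proper subgraph of the tour, so it has no cycle.

Conversely, choose states for which $F$ has no cycle, so that $F$ consists of paths between free ports. In the $i$-th copy of $S_4$, take the matching that joins the legs of $a_i$ and $b_i$, and those of $c_i$ and $d_i$. We obtain a spanning union of disjoint cycles. One of them contains all the $c_i$, and each of the others contains some $a_i$. For $i=1,\dots,t$, if $a_i$ and $c_i$ currently lie on different cycles, change the matching of the $i$-th copy of $S_4$; this merges these two cycles. In the end a single cycle remains, and it is a tour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Lemmas~\ref{lem:network} and~\ref{lem:wired} give a wired graph of size $O(m)$ that has a tour if and only if $D$ is Hamiltonian. Number its wires arbitrarily, give level $j$ to both ports of the $j$-th wire, and apply Lemma~\ref{lem:levels}. The intersection graph of the resulting $O(m)$ disks satisfies the hypothesis of Lemma~\ref{lem:force}. For the version with paths, omit the disk $w_1$.
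\end{proof}

\subsection{Cycle Packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
A graph on $3k$ vertices has $k$ disjoint cycles if and only if it can be partitioned into triangles. We may assume that every variable occurs exactly three times. To ensure this, duplicate every clause, replace each occurrence by a new variable, and tie the copies of each original variable by a cycle of implications~\cite{Tov}.

Let $S'$ be obtained from $S_3$ by adding a true twin to each vertex at odd distance from the central triangle. A leg of length $2h$ now alternates between $h+1$ single vertices and $h$ pairs of twins. It starts at a corner of the triangle and ends at a port.

\begin{claim}\label{cl:all}
For a set $A$ of ports, $S'-A$ can be partitioned into triangles if and only if $|A|\in\{0,3\}$.
\end{claim}

\begin{claimproof}
Apart from the central one, every triangle consists of a pair of twins and one of its two neighbors. Going along a leg from its far end, all choices are forced. The triangles of the leg cover its corner exactly when its port is in $A$. The remaining corners can only be covered by the central triangle.
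\end{claimproof}

For each variable, take two copies of $S'$, with ports $x_1,x_2,x_3$ and $z_1,z_2,z_3$, and three further ports $y_i$, where $y_i$ is adjacent to $x_i$ and $z_i$. This graph is flat. Indeed, take the drawing of Lemma~\ref{lem:gadget} and its mirror image in the $x$-axis translated by $(2,0)$, and put $y_i$ at $(10i+1,0)$. Then scale as before and place twins very close to each other.

Associate the three triples $x_i,y_i,z_i$ with the three occurrences of the variable. Give the clauses consecutive blocks of large disks, a clause with $s$ literals receiving $w_{j+1},\dots,w_{j+s}$. For an occurrence in this clause, set $\ell(y_i)=j+s$. If the occurrence is positive, set $\ell(x_i)=j+s$ and $\ell(z_i)=j+s-1$; if it is negative, exchange these two levels. Apply Lemma~\ref{lem:levels}. The number of disks is $O(m)$ and is divisible by three.

Consider a partition into triangles. We claim, by induction on the clauses, that each large disk of a clause forms a triangle with the vertex $y_i$ of one of the occurrences in that clause, and with $x_i$ or $z_i$. Suppose that this holds for the earlier clauses. The neighbors still available to a vertex $y_i$ of the current clause are $x_i$, $z_i$ and the $s$ large disks of the clause. As $x_i$ and $z_i$ are not adjacent, the triangle of $y_i$ contains one of these large disks. The $s$ vertices $y_i$ of the clause are pairwise non-adjacent, so each takes exactly one, as claimed.

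All other triangles lie in copies of $S'$. By Claim~\ref{cl:all}, the three vertices $y_i$ of a variable are either all grouped with the $x_i$ or all grouped with the $z_i$. Set the variable to true in the first case and to false in the second. In each clause, the triangle containing $w_{j+s}$ uses only ports of level $j+s$, so the corresponding literal is true.

Conversely, given a satisfying assignment, group $y_i$ with $x_i$ for true variables and with $z_i$ for false ones. In each clause, give $w_{j+s}$ to a true literal and distribute the other large disks among the other literals. Claim~\ref{cl:all} completes the partition.
\end{proof}

\section{A Robust Algorithm for Every Size Ratio}\label{sec:algo}

This section proves Theorem~\ref{thm:algo}. We first give an algorithm for arbitrary graphs equipped with a clique partition, and then construct a suitable partition without the representation.

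\subsection{Sparse Paths and Cycles}

\begin{definition}[Sparse path or cycle]
Let $c_0=3\cdot2^{14}$. Given a partition of $V(G)$, a path or cycle is \emph{sparse} if, for every $s$ and every set of $s$ parts, at most $c_0s$ of its crossing edges have both ends in these parts.
\end{definition}

Bounding the number of edges for each pair of cliques, as in~\cite{FLPSZ19,IK}, gives $O(s^2)$ in place of $c_0s$.

\begin{lemma}\label{lem:sparse}
Let $\mathcal P$ be a clique partition of $G$. For every cycle (resp.\ path) of $G$, there is a sparse cycle (resp.\ path) with the same vertex set.
\end{lemma}

\begin{proof}
A path with at least two vertices can be closed into a cycle by a new vertex forming a part of its own, so it suffices to treat cycles. Let $C$ be a cycle on the given vertex set with the fewest crossing edges, and suppose that it is not sparse.

Let $K=2^{14}$. Some $s$ parts span a matching of more than $Ks$ crossing edges of $C$. View this matching as a loopless multigraph on the parts. Let $\mathcal S$ be a minimal nonempty set of parts spanning more than $K(|\mathcal S|-1)$ of its edges, and let $\Gamma$ be the multigraph induced on $\mathcal S$. Then $|\mathcal S|\geqslant2$, and $\Gamma$ is $K$-edge-connected by minimality.

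Orient $C$, and list the edges of $\Gamma$ in cyclic order as $e_i=u_iv_i$, where $u_i$ precedes $v_i$. Define a second multigraph $\Gamma'$ on $\mathcal S$ with the edges
\[
f_i=[v_i][u_{i+1}]\qquad\text{and}\qquad g_i=[v_i][u_{i+2}]
\]
for all $i$, the indices being cyclic. The walk $f_{i-1},g_{i-1},f_i$ leads from $[u_i]$ to $[v_i]$, and each edge of $\Gamma'$ lies on at most two such walks. Hence $\Gamma'$ is $(K/2)$-edge-connected, and each of $\Gamma$ and $\Gamma'$ has $2^{12}$ edge-disjoint spanning trees.

The \emph{windows} of $e_i$, $f_i$ and $g_i$ are $\{i\}$, $\{i,i+1\}$ and $\{i,i+1,i+2\}$, respectively.

\begin{claim}
There are spanning trees $T$ of $\Gamma$ and $T'$ of $\Gamma'$ such that the edges of $T\cup T'$ have pairwise disjoint windows.
\end{claim}

\begin{claimproof}
Each window meets at most $11$ others. By Vizing's theorem, the pairs of edges with intersecting windows can be split into $12$ sets of disjoint pairs. The direct sum of the graphic matroids of $\Gamma$ and $\Gamma'$ has $2^{12}$ disjoint bases. Apply Lemma~\ref{lem:halving} to the $12$ sets in turn, each time restricting the matroid to the union of the bases obtained. One base remains.
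\end{claimproof}

Let $F_0$ consist of $e_i$ and $e_{i+1}$ for each $f_i\in T'$, and of $e_i$ and $e_{i+2}$ for each $g_i\in T'$. As $T$ is a spanning tree, some $F_1\subseteq E(T)$ has the same odd-degree vertices in $\Gamma$ as $F_0$. The two sets are disjoint, so $F=F_0\cup F_1$ has even degree at every part.

The graph $C-F$ consists of $|F|\geqslant2$ paths, each with at least two vertices. Form a multigraph on $\mathcal S$ with one edge for each of these paths, joining the parts of its two ends. Its degrees are those of $F$, hence even. It also contains $T'$, since $e_{i+1}\notin F$ whenever $g_i\in T'$. It therefore has an Euler tour. Concatenate the paths in the order of this tour, joining consecutive paths by an edge inside a clique. The result is a cycle on $V(C)$ with $|F|$ fewer crossing edges, a contradiction.
\end{proof}

A sparse solution has few relevant vertices in each bag of a suitable tree decomposition, but we must also bound the number of ways to choose them. For this we weight the parts. Let $h$ map each vertex $v$ to a part equal or adjacent to $[v]$ in $G_{\mathcal P}$. Change one value of $h$ at a time, as long as this decreases $\sum_Q|h^{-1}(Q)|^2$. This takes polynomial time. Then define
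\[
q(Q)=|h^{-1}(Q)|+2\qquad\text{and}\qquad \omega(Q)=\lceil\log q(Q)\rceil .
\]
By local optimality,
\begin{equation}\label{eq:balance}
q(h(v))\leqslant q(Q)+1\qquad\text{whenever $Q$ is equal or adjacent to $[v]$.}
\end{equation}

\begin{lemma}\label{lem:dp}
Given $G$ and a clique partition $\mathcal P$, the lengths of a longest path and of a longest cycle can be computed in time $2^{O(w)}n^{O(1)}$, where $w$ is the weighted treewidth of $(G_{\mathcal P})^3$ with respect to $\omega$.
\end{lemma}

\begin{proof}
Compute a tree decomposition of $(G_{\mathcal P})^3$ of weighted width $w'=O(w)$. Replace each bag $X_t$ by $Y_t=\{Q:N[Q]\subseteq X_t\}$, where neighborhoods are taken in $G_{\mathcal P}$. For equal or adjacent parts $Q,Q'$, the set $N[Q]\cup N[Q']$ is a clique of $(G_{\mathcal P})^3$, so we obtain a tree decomposition of $G_{\mathcal P}$. Make it nice. Every bag satisfies $\omega(N[Y_t])\leqslant w'$. Let $V_t$ be the union of the parts in $Y_t$.

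The \emph{value} of a path or cycle $C$ is a sum over all parts: a part $Q$ contributes $|Q|$ if $C$ has an edge inside $Q$, and $|V(C)\cap Q|$ otherwise. By inserting the missing vertices of these cliques, $C$ can be extended so that its number of vertices equals its value. Let $c_1=2c_0+2$, and call $Z\subseteq V_t$ \emph{admissible} if $\sum_{v\in Z}\log q(h(v))\leqslant2c_1w'$.

Cycles contained in one part are handled directly. Otherwise, take a longest cycle (or path) that is sparse, and shortcut each maximal subpath inside a part to its ends. The value of the resulting cycle (or path) $C$ is at least the original number of vertices. All vertices of $C$, except at most two, are incident to crossing edges. By sparsity and Hall's theorem, each crossing edge can be charged to one of its two parts, with at most $c_0$ edges per part. So each vertex $v$ of $C$ can be charged to a part $Q$ equal or adjacent to $[v]$, with at most $c_1$ vertices per part. By~\eqref{eq:balance} we have $\log q(h(v))\leqslant2\omega(Q)$. Hence $V(C)\cap V_t$ is admissible for every $t$.

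An admissible set has size $O(w)$. Since $\sum_{v\in V_t}1/q(h(v))\leqslant|N[Y_t]|\leqslant w'$, the number of admissible subsets of $V_t$ is at most
\[
2^{2c_1w'}\sum_{Z\subseteq V_t}\ \prod_{v\in Z}\frac1{q(h(v))}
=2^{2c_1w'}\prod_{v\in V_t}\Big(1+\frac1{q(h(v))}\Big)\leqslant 2^{2c_1w'}e^{w'} .
\]
They are closed under taking subsets, so they can be listed in time $2^{O(w)}n^{O(1)}$.

We now maximize the value over the cycles meeting every $V_t$ in an admissible set, by the usual dynamic programming~\cite{BCKN,book}. Parts are introduced and forgotten as a whole, and edges of $G$ are introduced one at a time. The \emph{signature} of a partial solution at $t$ records its admissible set of vertices in $V_t$, their degrees, which parts of $Y_t$ contain one of its edges, and whether the cycle is already closed. There are $2^{O(w)}$ signatures. The contribution of a part to the value is read from the signature when the part is forgotten. The extensions of a partial solution depend only on its signature and on how its paths pair up the vertices of degree one. By Theorem~\ref{thm:rank}, it suffices to keep $2^{O(w)}$ pairings per signature. For paths, run the same procedure with an extra universal vertex of value zero, which is kept in every bag and must be used.
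\end{proof}

\subsection{The Algorithm}

We now construct the partition. Its first phase uses the idea of Marin, Raymond and Watrigant~\cite{MRW} that highly connected parts can stand in for cliques.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may assume that $n$ is larger than a suitable constant. Let
\[
a=\lceil21\sqrt d\,\beta\rceil^d,\qquad K=\lceil n^{3/4}\rceil,\qquad L=\lceil\sqrt n/\log n\rceil .
\]
We build $\mathcal P$ greedily, always choosing a new part among the remaining vertices.
\begin{enumerate}
\item This phase is run only if $a\leqslant n^{1/8}$. As long as possible, choose a set that induces a $K$-connected graph and is contained in the closed neighborhood of some vertex of $G$.
\item As long as possible, choose a clique on $L$ vertices.
\item As long as vertices remain, choose a maximum clique.
\end{enumerate}
A $K$-connected subgraph can be found in polynomial time, by repeatedly splitting along separators of size less than $K$~\cite{Mat}. The other two phases take time $n^{L+O(1)}=2^{O(\sqrt n)}$ by exhaustive search. Let $G^\times$ be obtained by completing each part into a clique. The algorithm applies Lemma~\ref{lem:dp} to $G^\times$ and $\mathcal P$. Note that $G^\times$ and $G$ have the same $\mathcal P$-contraction.

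For the analysis only, fix a representation, and locate each vertex at the center of a unit ball inside its object. Adjacent vertices are at Euclidean distance at most $4\beta$. Tile $\mathbb R^d$ with \emph{cells}, which are cubes of side $\beta$ indexed by $\mathbb Z^d$. \emph{Anchor} each part at the cell of one of its vertices. Let $A_z$ be the set of vertices in the cells $z'$ with $\|z-z'\|_\infty\leqslant20$, and let $n_z=|A_z|$. Then $\sum_zn_z=O(n)$.

Two vertices of the same part are at distance at most $2$ in $G$. So $A_z$ contains every part anchored at $z$, and every part adjacent to one of those. Moreover, $A_z$ is a union of at most $a$ cliques, because its cells can be covered by $a$ cubes of diameter less than $2$.

If Phase~3 chooses a part inside $A_z$ while $t$ vertices of $A_z$ remain, this part has at least $t/a$ vertices. After $O(a\log(2+n_z/a))$ such choices, at most $a$ vertices of $A_z$ remain. The number $k_z$ of parts of Phase~3 inside $A_z$ thus satisfies
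\begin{equation}\label{eq:count}
k_z\leqslant n_z\qquad\text{and}\qquad k_z=O\big(a\log(2+n_z/a)\big).
\end{equation}

\begin{claim}
Longest cycles (resp.\ paths) have the same length in $G$ and $G^\times$.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:sparse}, $G^\times$ has a sparse longest cycle (or path) $C$. Let $Z$ be a part of Phase~1 containing an edge of $C$. The graph $G[Z]$ has independence number at most $a\leqslant n^{1/8}$. If $C$ lies inside $Z$, we are done, as $G[Z]$ is Hamiltonian by Lemma~\ref{lem:linked} applied to the ends of an edge.

Otherwise, by~\eqref{eq:count}, the part $Z$ is adjacent to at most $n/K+n/L+O(a\log n)=O(\sqrt n\log n)$ parts. By sparsity, $C$ has $O(\sqrt n\log n)$ maximal subpaths inside $Z$. Remove from $Z$ those consisting of a single vertex. The rest of $G[Z]$ is still $\lceil K/2\rceil$-connected, whereas Lemma~\ref{lem:linked} needs only connectivity $O(n^{5/8}\log n)$. We can thus replace the other subpaths by paths of $G$ with the same ends, covering the rest of $Z$. This does not shorten $C$ or change its crossing edges, so it can be done for every such $Z$.
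\end{claimproof}

\begin{claim}
The weighted treewidth of $(G_{\mathcal P})^3$ with respect to $\omega$ is $O(\beta n^{1-1/d})$.
\end{claim}

\begin{claimproof}
Every part has weight $O(\log n)$. If Phase~1 was run, its parts have total weight $O(n^{1/4}\log n)$, and we put them in every bag. If it was skipped, then $\beta=\Omega(n^{1/(8d)})$. In that case the parts of Phase~2 have total weight $O(\sqrt n\log^2n)=O(\beta n^{1-1/d})$, and we put these in every bag. Let $x_z$ be the total weight of the other parts anchored at $z$. We show that $x_z=O(\beta n_z^{1-1/d})$.

Parts of Phase~2 contribute to $x_z$ only if Phase~1 was run. After that phase, no clique on $K+1$ vertices remains. So at most $\min\{n_z,aK\}=O(\sqrt{n_z}\,n^{7/16})$ vertices of $A_z$ remain, and the contribution is $O(\sqrt{n_z}\,n^{7/16}\log n/L)=O(\sqrt{n_z})$.

For the parts $Q$ of Phase~3 anchored at $z$, the sets $h^{-1}(Q)$ are disjoint subsets of $A_z$. The logarithm is concave and $k\mapsto k\log(2+n_z/k)$ is increasing, so these parts contribute $O(k_z\log(2+n_z/k_z))$. By~\eqref{eq:count}, this is $O(n_z)$ if $n_z\leqslant a$, and $O(a\log^2(2+n_z/a))$ otherwise. In both cases it is $O(a^{1/d}n_z^{1-1/d})=O(\beta n_z^{1-1/d})$.

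Parts adjacent in $(G_{\mathcal P})^3$ are anchored at cells whose indices are at distance $O(1)$. Apply Lemma~\ref{lem:grid} and replace each cell by its parts. The weighted width is $O(\beta(\sum_zn_z)^{1-1/d})=O(\beta n^{1-1/d})$.
\end{claimproof}

The theorem follows from the two claims and Lemma~\ref{lem:dp}.
\end{proof}

\section{Matching Lower Bounds}

To prove Theorem~\ref{thm:lower}, we cut the wires into pieces and distribute the pieces over a grid. We use a standard form of permutation routing~\cite{AB}, which plays the role of the cube wiring theorem of~\cite{BBKMZ}. Its proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:route}
Let $(a_e,b_e)$ be a family of pairs of points of the grid $\{1,\dots,s\}^d$. Suppose that each line parallel to the last axis contains $a_e$ for at most $q$ indices $e$, and $b_e$ for at most $q$ indices. One can compute in polynomial time walks from $a_e$ to $b_e$, each of length at most $(2d-1)s$, that together visit each point at most $(2d-1)q$ times.
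\end{lemma}

\begin{lemma}\label{lem:spread}
Fix $d\geqslant2$. Given a digraph $D$ with $m$ arcs and an integer $1\leqslant p\leqslant m$, one can construct in polynomial time
\begin{enumerate}
\item a family of balls in $\mathbb R^d$ with ply $O(p)$ and radius ratio $O(p^2)$, and
\item a family of connected $O(p^{1/d})$-fat objects in $\mathbb R^d$,
\end{enumerate}
each of size $\Theta(m(m/p)^{1/(d-1)})$, whose intersection graphs have a Hamiltonian cycle (resp.\ path) if and only if $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Start from the wired graph of Lemmas~\ref{lem:network} and~\ref{lem:wired}, and let $s=\lceil(m/p)^{1/(d-1)}\rceil$. Assign the gadgets, with their ports, to the points of $\{1,\dots,s\}^{d-1}\times\{1\}$, with $O(p)$ gadgets per point. Route the wires by Lemma~\ref{lem:route}. Prepend to each walk a round trip along the last axis, so that it makes $\Theta(s)$ visits. Each point is still visited at most $P=O(p)$ times.

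Subdivide a wire with walk $z_0,\dots,z_k$ by $k$ copies of $K_2$, called \emph{connectors}. The two ports of the $i$-th connector are assigned to $z_{i-1}$ and $z_i$. This does not affect the existence of a tour. The new wired graph $(U,W)$ has size $\Theta(ms)$. Each of its wires joins two ports assigned to the same grid point, and each grid point has at most $P$ wires. It remains to realize a graph as in Lemma~\ref{lem:force}.

\emph{Balls.} Let $R=cP^2$ for a large constant $c$, and let $\Sigma_z$ be the sphere of radius $R$ centered at $(2R+1)z$. For each grid edge $zz'$, choose a unit vector $f$ orthogonal to it and number its at most $2P$ connectors. For the $k$-th one, translate the segment between the two centers by $3kf$, and put the two ports where it crosses $\Sigma_z$ and $\Sigma_{z'}$. Their distance is
\[
1+2\big(R-\sqrt{R^2-9k^2}\big)\leqslant1+18k^2/R\leqslant3/2 ,
\]
while ports of different connectors of this grid edge are at distance at least $3$.

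Place the gadgets assigned to $z$ in the plane through the center of $\Sigma_z$ parallel to the first two axes. As in Lemma~\ref{lem:levels}, they are far apart and their lines of ports are tangent to $\Sigma_z$. We keep them within distance $O(P)$ of the point of $\Sigma_z$ in direction $(1,1,0,\dots,0)$. For large $c$, the groups of gadgets and the groups of connectors are at mutual distance $\Omega(R)$. Unit balls at these positions thus represent $U$.

Let $\eta$ be as in Lemma~\ref{lem:levels}, and let $\delta=\eta/(2P+2)$. Move the two ports of the $j$-th wire of $z$ radially, to distance $R-(j+\frac12)\delta$ from the center of $\Sigma_z$. The displacements are less than $\eta\leqslant1/10$, so $U$ is unchanged. Represent this wire by the ball of radius $R-1-j\delta$ concentric with $\Sigma_z$. Its ports meet the $i$-th large ball of $z$ exactly when $i\leqslant j$. They meet no other large ball, being at distance more than $R+1$ from the centers of the other spheres. So Lemma~\ref{lem:force} applies, with the wires ordered grid point by grid point. Large balls of different grid points are disjoint and $U$ has no triangle, so the ply is at most $P+2$.

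\emph{Fat objects.} Identify the grid points with cubes of side $cP^{1/d}$ in a tiling of $\mathbb R^d$. Represent $U$ by unit balls, putting each gadget in its cube and each connector in one of its two cubes. Keep the components far from each other and from the boundaries of the cubes, and leave an empty spot in each cube. Represent a wire of $z$ by a unit ball at the empty spot of $z$, together with two polygonal curves that reach its two ports and avoid all other ports. The ports are pairwise disjoint, apart from the two ports of a connector, so such curves exist within the cube of $z$ and the adjacent cubes. These objects are connected and $O(p^{1/d})$-fat, and Lemma~\ref{lem:force} applies with any order of the wires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:spread} with $p=\lceil m^{\gamma d/(d-1+\gamma)}\rceil$. The number of objects is $n=\Theta(m^{d/(d-1+\gamma)})$, so $p=\Theta(n^\gamma)$ and $m=\Theta(n^{1-1/d+\gamma/d})$. An algorithm as in the statement would decide Hamiltonicity of digraphs with $m$ arcs in time $2^{O(m^{1-\varepsilon'})}$ for some $\varepsilon'>0$, contradicting (H).
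\end{proof}

\section{Conclusion}

We have shown that Hamiltonicity is as hard on disk graphs as on arbitrary sparse digraphs, already with two radii. For $\beta$-fat objects in $\mathbb R^d$, we gave a robust algorithm with exponent $O(\beta n^{1-1/d})$, and a lower bound under (H) that matches it up to a factor $n^{o(1)}$. Two questions remain open:
\begin{itemize}
\item What is the exact dependence on $\beta$ for disks with radii in $[1,\beta]$? Our matching lower bound uses non-convex objects. For disks, Theorems~\ref{thm:algo} and~\ref{thm:lower} leave the exponent between roughly $\beta^{1/4}\sqrt n$ and $\beta\sqrt n$.
\item Can \textsc{Long Path} and \textsc{Long Cycle} be solved in time $2^{O(\beta k^{1-1/d})}n^{O(1)}$ for $\beta$-fat objects, with hidden constants depending only on $d$?
\end{itemize}

\appendix

\section{Proofs of Lemmas~\ref{lem:grid} and~\ref{lem:route}}\label{app}

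\begin{proof}[Proof of Lemma~\ref{lem:grid}]
We use concentric cubes, as in the separator theorem of~\cite{BBKMZ}. Give the point $z$ \emph{mass} $x_z^{d/(d-1)}$, let $\mu$ be the total mass, and let $\theta=1/(2\cdot6^d)$. By H\"older's inequality, a cube of side $s$, meaning one with $s^d$ lattice points, has weight at most $s\mu^{1-1/d}$. Let $A$ be a cube of minimum side $s$ among those of mass at least $\theta\mu$.

If $s\leqslant2r$, remove $A$. Otherwise, the concentric cube $A'$ of side $3s$ is covered by $6^d$ cubes of side $s-1$, so its mass is at most $\mu/2$. The set $A'\setminus A$ contains $\lfloor s/r\rfloor$ disjoint concentric shells of $r$ layers each, and each shell separates its inside from its outside. Remove the shell of least weight.

In both cases we removed weight at most $6r\mu^{1-1/d}$, and every remaining component has mass at most $(1-\theta)\mu$. Decompose the components recursively and add the removed points to all bags. The weighted width is bounded by a geometric series with sum $O(\mu^{1-1/d})$.
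\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
We use induction on $d$. For $d=1$ there are at most $q$ pairs, and we take shortest paths. For $d\geqslant2$, form a bipartite multigraph on two copies of $\{1,\dots,s\}^{d-2}$, where the edge $e$ joins the first $d-2$ coordinates of $a_e$ to those of $b_e$. Its maximum degree is at most $qs$. By K\H{o}nig's theorem its edges split into $qs$ matchings, hence into $s$ classes of maximum degree at most $q$.

If $e$ is in the $j$-th class, walk from $a_e$ along the last axis to the layer $z_d=j$, then inside this layer, and finally along the last axis to $b_e$. The induction hypothesis applies to the pairs in each layer. Each point is visited at most $q+(2d-3)q+q$ times, and each walk has length at most $s+(2d-3)s+s$.
\end{proof}

\end{document}
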